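\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,url}

\newtheorem{thr}{Theorem}
\newtheorem{lem}[thr]{Lemma}
\newtheorem{prop}[thr]{Proposition}
\newtheorem{cor}[thr]{Corollary}
\newtheorem{claim}[thr]{Claim}

\def\R{\mathbb{R}}
\def\rkp{\operatorname{rank}_+}
\def\le{\leqslant}
\def\ge{\geqslant}

\journal{arXiv.org}

\begin{document}

\begin{frontmatter}

\title{Sharp asymptotics for the nonnegative rank of Euclidean distance matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Points $x_1,\ldots,x_n\in\R^d$ define the matrix $D_{ij}=|x_i-x_j|^2$. For $d=1$ and algebraically independent points, its nonnegative rank was known to lie between $2\sqrt n-2$ and $24\sqrt n$. We prove that, for fixed $d$, large $n$ and algebraically independent coordinates, it lies between $2\sqrt{dn}+(\ln n)^c$ and $2\sqrt{dn}+O(n^{0.498})$, where $c>0$ is an absolute constant. The upper bound holds for all configurations, and the asymptotic formula $(2+o(1))\sqrt{dn}$ persists for $d=o(n/\ln^8n)$. As a consequence, we find the asymptotics of the largest nonnegative rank of a matrix of positive semidefinite rank two.
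\end{abstract}

\end{frontmatter}

\section{Introduction}

Several measures of complexity in optimization and communication can be expressed as ranks of matrices. This paper compares two of them on a basic family of examples.

For a matrix $M$ with nonnegative entries, the \textit{nonnegative rank} $\rkp M$ is the least number of nonnegative rank-one matrices that add up to $M$. By a theorem of Yannakakis~\cite{Yan}, it governs the size of linear programs describing a polytope. The \textit{psd rank} of $M$ is the least order of positive semidefinite matrices $B_i$, $C_j$ with $M_{ij}=\operatorname{tr}(B_iC_j)$. It has a real and a complex version, see~\cite{psd}. The logarithms of the two ranks measure the classical and the quantum communication needed to compute $M$ in expectation~\cite{FMPTW}.

\section{Our results}

For points $x_1,\ldots,x_n\in\R^d$, the \textit{Euclidean distance matrix} $D(x)$ has the entries $|x_i-x_j|^2$. We call $x$ \textit{generic} if its $dn$ coordinates are algebraically independent over $\mathbb{Q}$. Almost every $x$ is generic.

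Most earlier work concerns $d=1$, where $D(x)$ has rank at most three and psd rank at most two. Beasley and Laffey~\cite{BL} proved that the nonnegative rank is nevertheless unbounded. Hrube\v{s}~\cite{Hrubes} showed that $\rkp D(1,\ldots,n)=O(\ln n)$ and asked whether this holds for every $x$. Shitov~\cite{Shitov} answered in the negative by proving $\rkp D(x)\ge2\sqrt n-2$ for generic $x$. Later, Kwan, Sauermann and Zhao~\cite{KSZ} proved that an $n$-gon inscribed in a circle has extension complexity at most $24\sqrt n$. Since $D(x)$ records the slacks of $n$ points of a conic with respect to its tangents, this gives $\rkp D(x)\le24\sqrt n$. Summing over the coordinates gives $24d\sqrt n$ in dimension $d$.

Our first theorem extends Shitov's bound to every dimension and improves it by an unbounded term.

\begin{thr}\label{thrlower}
If $x_1,\ldots,x_n\in\R^d$ are generic, then $\rkp D(x)\ge2\sqrt{dn}-d-1$. Moreover, there is an absolute constant $c>0$ such that
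$$\rkp D(x)\ge2\sqrt{dn}+(\ln n)^c$$
whenever $n$ is sufficiently large in terms of $d$.
\end{thr}

The second theorem shows that the leading term is optimal. It assumes nothing about the points and allows any number of rows.

\begin{thr}\label{thrupper}
Let $D_{ij}=|y_i-x_j|^2$, where $x_1,\ldots,x_n\in\R^d$ and $(y_i)$ is any finite family in $\R^d$. The following bounds are uniform in the points.

(a) If $d$ is fixed, then $\rkp D\le2\sqrt{dn}+O(n^{0.498})$.

(b) If $d=o(n/\ln^8n)$, then $\rkp D\le(2+o(1))\sqrt{dn}$.
\end{thr}

The nonnegative rank of generic distance matrices in dimension $d$ is the subject of Problem~10 in~\cite{Dagstuhl}. The two theorems determine it asymptotically.

\begin{cor}
If $d=o(n/\ln^8n)$, then $\rkp D(x)=(2+o(1))\sqrt{dn}$ for every generic $x$.
\end{cor}

We also get the sharp form of the separation between the psd and nonnegative ranks obtained in~\cite{Shitov}.

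\begin{cor}
The largest nonnegative rank of a matrix with $n$ columns and psd rank at most two is $(2+o(1))\sqrt n$ in the real case and $(2\sqrt2+o(1))\sqrt n$ in the complex case.
\end{cor}

\begin{proof}
For a real or complex number $z$, let $B(z)=uu^*$ and $C(z)=vv^*$, where $u=(1,-\bar z)^\top$ and $v=(z,1)^\top$. Then $\operatorname{tr}(B(z)C(z'))=|z-z'|^2$, so Theorem~\ref{thrlower} with $d=1,2$ gives the lower bounds. Any psd matrix of order two is a nonnegative combination of one $B(z)$ and $\operatorname{diag}(0,1)$, and also of one $C(z)$ and $\operatorname{diag}(1,0)$. Hence a matrix of psd rank at most two is a sum of two nonnegative matrices of rank at most one and a matrix as in Theorem~\ref{thrupper} with rescaled rows and columns.
\end{proof}

Section~\ref{sectech} collects the general tools. Theorem~\ref{thrlower} is proved in Section~\ref{seclower}, and Theorem~\ref{thrupper} in Section~\ref{secupper}.

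\section{Our technique}\label{sectech}

The lower bounds in~\cite{FRT,Padrol,Shitov} count the parameters of a factorization. We will show that many of these parameters are spent on keeping the diagonal equal to zero. Their number is the dimension of a product of two subspaces, so we begin with such products.

We regard vectors as functions on a finite set and multiply them pointwise. For subspaces $A$, $B$, we write $AB$ for the span of all products $fg$ with $f\in A$, $g\in B$. We write $A^k$ for the $k$-fold product and $A|_I$ for the restriction to a subset $I$. The first lemma is a form of Pl\"unnecke's inequality. The argument is that of Petridis~\cite{Petridis}, which was adapted to algebras by Lecouvey~\cite{Lecouvey}.

\begin{lem}\label{lemplu}
Let $A,B\subset\R^n$ be subspaces containing $1$, and let $\lambda\ge1$. There is a set $J$ with $\dim A|_J\le\lambda^{-1}\dim AB$ such that $\dim B^k|_I\le\lambda^k\dim A|_I$ for all $k\ge1$ and all $I$ disjoint from $J$.
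\end{lem}

\begin{proof}
Choose a subspace $X\subset A$ maximizing $\lambda\dim X-\dim XB$, and let $J$ be the set of common zeros of $X$. Comparing $X$ with $A$, we get $\dim A|_J\le\dim A-\dim X\le\lambda^{-1}\dim AB$. Every subspace $Y\subset X$ satisfies
\begin{equation}\label{eqpet}
\dim(XB/YB)\le\lambda\dim(X/Y).
\end{equation}
This property passes to $X|_I$ and $B|_I$, as one sees by taking the preimage in $X$ of a subspace of $X|_I$. From now on we restrict everything to $I$.

Let $W$ be a subspace with a basis $w_1,w_2,\ldots$. Let $W_j$ be the span of the first $j$ basis vectors, and put $Y_j=\{f\in X: fw_j\in XW_{j-1}\}$. Multiplication by $w_j$ maps $X/Y_j$ isomorphically onto $XW_j/XW_{j-1}$, and it maps $XB/Y_jB$ onto $XBW_j/XBW_{j-1}$. Summing~\eqref{eqpet} over $j$ gives $\dim XBW\le\lambda\dim XW$, and hence $\dim XB^k\le\lambda^k\dim X$. Finally, $X$ contains a function with no zeros on $I$, so $\dim B^k\le\dim XB^k$.
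\end{proof}

We call a subspace $Z\ni1$ \textit{separating} if, for any two distinct points $i,j$, there are $f,g\in Z$ with $fg=0$ and $f(i)g(j)\ne0$. Given a subspace $W\ni 1$, we define \textit{$W$-split} sets recursively. A set $I$ is $W$-split if it is a singleton, or if it has a partition into two $W$-split sets each of which is the support of a function in $W|_I$. Partitions into more than two such parts lead to the same notion, because the functions can be added. A nonempty subset of a $W$-split set is $W$-split.

\begin{lem}\label{lemsplit}
There is an absolute constant $t$ such that, if $Z$ is separating, then every nonempty set $I$ has a $Z^{2t}$-split subset of size at least $|I|^{3/4}$.
\end{lem}

\begin{proof}
We restrict all functions to $I$, put $W=Z^{2t}$, and use induction on $N=|I|$. Given at most $2t$ points, we can multiply the functions separating them in pairs. This gives functions in $W$ with pairwise disjoint supports, one support containing each of the given points. In particular, $I$ itself is $W$-split if $N\le2t$.

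Let $N>2t$, and call a set \textit{small} if it is the support of a function in $W$ and has size at most $N/t$. By the previous paragraph, one of any $t$ points lies in a small set. So the union of the small sets has at least $N/2$ points. We cover this union greedily, always taking a small set with the largest number of uncovered points. Put $s_j=(3/4)^jN/t$. Let phase $j\ge0$ consist of the steps at which the number of new points lies in $(3s_j/4,s_j]$, and let $P_j$ be the set of points first covered in this phase.

Phase $j$ uses at most $4|P_j|/(3s_j)$ sets, and each contains at most $s_j$ points of $P_j$. Therefore, at least $2|P_j|/3$ points of $P_j$ lie in exactly one of these sets. Group such points according to the set containing them, and apply the inductive hypothesis to every group. The union of the resulting sets is $W$-split. Since the groups have size at most $s_j$, this union has at least $\frac23|P_j|s_j^{-1/4}$ points. If this were less than $N^{3/4}$ for all $j$, we would have
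$$\frac N2\le\sum_j|P_j|\le\frac32Nt^{-1/4}\sum_{j\ge0}(3/4)^{j/4},$$
which is false for a large constant $t$.
\end{proof}

The next lemma uses Ruzsa's covering argument~\cite{Ruzsa}.

\begin{lem}\label{leminterp}
Let $I$ be $W$-split, and let $\kappa$ be an integer such that $\dim W^4|_J\le\kappa\dim W|_J$ for all $J\subset I$. Then $W^{3\kappa+2}|_I=\R^I$.
\end{lem}

\begin{proof}
Let $J$ be the set of points whose indicator functions are not in $W^{3\kappa+2}|_I$, and assume that $J\ne\varnothing$. The indicators of the other points can be subtracted, so $W^{3\kappa+2}|_J$ contains no indicator of a point.

The recursive splitting of $J$ is a binary tree with the set of leaves $J$. For a leaf $i$ of depth $b_i$, the set $J\setminus\{i\}$ is the union of the $b_i$ subtrees that branch off the path from the root to $i$. We identify collections of these subtrees with elements of $\mathbb{F}_2^{b_i}$. Let $E_k(i)$ consist of those collections on which some $f\in W^k$ with $f(i)\ne0$ vanishes. Multiplying functions, we get $E_k(i)+E_l(i)\subset E_{k+l}(i)$. By the definition of splitting, $E_1(i)$ contains zero and the standard basis.

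Order $J$ by tossing a fair coin at every inner node to decide which child comes first. In any order, $\dim W^k|_J$ is the number of points that are the first nonzero position of a function in $W^k|_J$. The predecessors of $i$ form a uniformly random collection of its subtrees, so
$$\dim W^k|_J=\sum_{i\in J}2^{-b_i}|E_k(i)|.$$
Hence there is an $i$ with $|E_4(i)|\le\kappa|E|$, where $E=E_1(i)$. Write $kE$ for the $k$-fold sumset, and choose a maximal $S\subset3E$ such that the sets $s+E$ with $s\in S$ are disjoint. Then $|S|\le\kappa$ and $3E\subset S+2E$. It follows that $\operatorname{span}(S)+2E$ is invariant under adding elements of $E$, so it equals $\mathbb{F}_2^{b_i}$. This set lies in $(3\kappa+2)E\subset E_{3\kappa+2}(i)$. Thus the collection of all subtrees belongs to $E_{3\kappa+2}(i)$, and $W^{3\kappa+2}|_J$ contains the indicator of $i$, a contradiction.
\end{proof}

\begin{prop}\label{propprod}
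There is an absolute constant $c_0>0$ with the following property. Let $n$ be large, and let $A,B\subset\R^n$ be subspaces containing $1$ such that $A+B$ is separating. If $\dim A|_I$ and $\dim B|_I$ are at least $|I|/(3\sqrt n)$ for all $I$, then $\dim AB\ge\sqrt n\,(\ln n)^{c_0}$.
\end{prop}

\begin{proof}
Suppose that $\dim AB\le s\sqrt n$ with $s\ge2$. Then $A$ and $B$ also have dimension at most $s\sqrt n$. Apply Lemma~\ref{lemplu} to $(A,B)$ and to $(B,A)$ with the parameter $12s$. By the hypothesis, each exceptional set has at most $n/4$ points. Let $Z$ be the restriction of $A+B$ to the complement of these two sets. Then $\dim Z^2\le(2(12s)^2s+s)\sqrt n\le300s^3\sqrt n$.

Now apply Lemma~\ref{lemplu} to $(Z,Z)$ with $\lambda=3600s^3$. Again at most $n/4$ points are exceptional. We are left with at least $n/4$ points, and every set $J$ of them satisfies $\dim Z^k|_J\le\lambda^k\dim Z|_J$ for all $k$. Among these points, Lemma~\ref{lemsplit} gives a $Z^{2t}$-split set $I$. Lemma~\ref{leminterp} applies with $W=Z^{2t}$ and $\kappa=\lceil\lambda^{8t}\rceil$, so
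$$(n/4)^{3/4}\le|I|=\dim Z^{2t(3\kappa+2)}|_I\le\lambda^{2t(3\kappa+2)}\cdot2s\sqrt n.$$
Taking logarithms, we get $\ln n\le s^{O(1)}$.
\end{proof}

We turn to the tools for the upper bound. Here rows and columns are regarded as distinct \textit{indices}, with $i$ denoting a row and $j$ a column. A \textit{configuration} $x$ assigns a point to every index, and $D(x)_{ij}=|x_i-x_j|^2$. For points in $\R^d$, this matrix has rank at most $d+2$. A \textit{label of length} $b$ is a configuration $a$ in $\{0,1\}^b$. The matrix $D(a)$ consists of Hamming distances, so $\rkp D(a)\le2b$. Concatenating labels adds their matrices.

We write $M\succeq_rM'$ if $M-M'$ is nonnegative and $\rkp(M-M')\le r$, and we call $r$ the \textit{cost}. Costs add up along chains. For positive \textit{weights} $h$ on the indices, $M^h$ is the matrix with the entries $h_ih_jM_{ij}$. Weights affect neither the nonnegative rank nor the relation $\succeq_r$. We will use the standard fact that a nonnegative matrix of rank at most two has nonnegative rank at most two.

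The following lemma says that a multiple of $D(a)$ absorbs errors of either sign.

\begin{lem}\label{lemabsorb}
Let $a$ be a label of length $b$, and let $E$ be a real matrix such that $|E_{ij}|\le1$ always and $E_{ij}=0$ whenever $a_i=a_j$.

(a) If $a$ takes at most $N$ values, and the rows with any given value form a submatrix of rank at most $k$, then $\rkp(E+3kD(a))\le(k+3)N$. The same holds for columns.

(b) If $\operatorname{rank}E\le k$, then $\rkp(E+3k^2D(a))=O(k2^{b/2})$.
\end{lem}

\begin{proof}
(a) Fix a value $\nu$, and consider the rectangle $a_i=\nu$, $a_j\ne\nu$. Choose a basis of rows of maximal volume. By Cramer's rule, $E_{ij}=\sum_{l=1}^ku_{il}v_{jl}$ on the rectangle, with $|u_{il}|,|v_{jl}|\le1$. The $(i,j)$th entry of $E+3kD(a)$ is then
$$\sum_l(1+u_{il})(1+v_{jl})+\sum_l(1-u_{il})+\sum_l(1-v_{jl})+3k(|\nu-a_j|^2-1).$$
This is a sum of $k+3$ nonnegative matrices of rank at most one.

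(b) In the same way, write $E_{ij}=\langle u_i,v_j\rangle$ with $u_i,v_j\in[-1,1]^k$. Cut the label into halves, $a=(p,q)$, and let $P_{p,q}$ be the orthogonal projection onto the span of the vectors $u_i$ with $a_i=(p,q)$. Then $E=E'+E''$, where
$$E'_{ij}=\langle P_{p_i,q_j}u_i,v_j\rangle,\qquad E''_{ij}=\langle u_i-P_{p_i,q_j}u_i,v_j\rangle.$$
The entries of both matrices are at most $k$ in absolute value. We have $E'_{ij}=0$ if $p_i=p_j$, and the rows of $E'$ with a given $p_i$ have rank at most $k$. Similarly, $E''_{ij}=0$ if $q_i=q_j$, and the columns of $E''$ with a given $q_j$ have rank at most $k$. It remains to apply (a) to $E'/k$ and $E''/k$.
\end{proof}

Next we show how to change a label and increase its coefficient. We use folding, as in~\cite{BN,FRT,Hrubes}.

\begin{lem}\label{lemfold}
Let $x$ be a configuration in $[-1,1]^d$, and let $a$, $a'$ be labels of lengths $b$, $b'$ such that $a'$ is a function of $a$. Let $0<\eta\le1$ and $\Lambda\ge2$. There are $\theta>0$ and a configuration $x'$ in $[0,1]^d$, which is a function of $x$, such that
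$$D(x)+\eta D(a)\succeq_r\theta\left(D(x')+\Lambda D(a')\right),\qquad r=O\left(2^{b/2}+db'+d\ln(\Lambda/\eta)\right).$$
\end{lem}

\begin{proof}
Let $f$ be a configuration in $\R$. The matrix $D(f)-D(|f|)$ has the entry $4|f_i||f_j|$ where $f_if_j<0$ and is zero elsewhere, so $D(f)\succeq_2D(|f|)$. Thus we can halve the side of a cube containing $x$ at cost $2d$.

Let $z$ take values in $\{0,\ldots,2^{b'}-1\}$. Put $f=z-(2^{b'}-1)/2$, and let $g$ be the indicator of $f>0$. Since $|f|\ge1/2$, the matrix $4|f_i||f_j|-1$ is nonnegative, and it has rank at most two. Hence $D(z)\succeq_4D(g)+D(|f|-1/2)$. The map $z\mapsto(g,|f|-1/2)$ is a bijection onto $\{0,1\}\times\{0,\ldots,2^{b'-1}-1\}$. By iteration, there is a bijection $G$ onto $\{0,1\}^{b'}$ with $D(z)\succeq_{4b'}D(G(z))$.

Take $z=G^{-1}(a')$. Lemma~\ref{lemabsorb}(b) with $E=-4^{-b'}D(z)$ gives $27\cdot4^{b'}D(a)\succeq D(z)$ at cost $O(2^{b/2})$. Set $\theta=\eta/(27\cdot4^{b'}\Lambda)$, and fold $x$ into a cube of side $\sqrt\theta$.
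\end{proof}

Finally, we need nearly complete graphs that consist of large induced matchings. A \textit{$T$-packing} of a square table is a family of disjoint sets of $T$ cells with the following property: if $(p,q)$ and $(p',q')$ are distinct cells of one set, then $(p,q')$ belongs to no set of the family. The construction below is due to Alon, Moitra and Sudakov~\cite[Section~2.2]{AMS}. We include a proof with the parameters that we need.

\begin{lem}\label{lemams}
If $32^k$ divides $m$ and $T\le2^{k/5}$, then the $m\times m$ table has a $T$-packing covering at least $(1-2^{1-k/10})m^2$ cells.
\end{lem}

\begin{proof}
Cutting the table into blocks, we can assume that $m=32^k$. Index its rows and columns by words of length $k$ over $32$ letters. Call a cell $(p,q)$ \textit{good} if $p$ and $q$ agree in fewer than $k/8$ positions. By the exponential Markov inequality, the proportion of other cells is at most $(35/32)^k4^{-k/8}\le2^{-k/10}$.

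Swapping letters between $p$ and $q$ at positions where they differ divides the good cells into Boolean cubes of dimension greater than $7k/8$. If $(p,q)$ and $(p',q')$ are at distance at least $k/8$ in such a cube, then $(p,q')$ is not good. By the entropy bound, at most $2^{0.55k}$ cells of a cube are at distance less than $k/8$ from a given one. So we can keep removing sets of $T$ cells with pairwise distances at least $k/8$ until fewer than $2^{0.55k}T$ cells remain. These make up at most a $2^{-k/8}$ fraction of the cube.
\end{proof}

\section{The proof of the lower bound}\label{seclower}

Let $r$ be the nonnegative rank of the distance matrix of a generic $n$-tuple in $\R^d$. By the Tarski--Seidenberg theorem, the condition $\rkp D(x)\le r$ is a Boolean combination of polynomial inequalities over $\mathbb{Q}$. Hence it holds in a neighbourhood of the generic tuple. There we can choose nonnegative vectors $b_i,c_j\in\R^r$ with $\langle b_i,c_j\rangle=|x_i-x_j|^2$ that depend semialgebraically on $x$. Put $R=r+d+2$, and define vectors in $\R^R$ by
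$$\beta_i=(b_i,\,1,\,x_i,\,|x_i|^2),\qquad\gamma_j=(c_j,\,-|x_j|^2,\,2x_j,\,-1).$$
Then $\langle\beta_i,\gamma_j\rangle=0$ for all $i,j$. For $I\subset\{1,\ldots,n\}$, let $L_I$ be the span of the $\beta_i$ with $i\in I$, and let $M_I$ be the span of the $\gamma_i$ with $i\in I$.

By semialgebraic stratification~\cite{BCR}, there is a nonempty open set $U$ on which the points $x_i$ are distinct, all $b_i$ and $c_j$ are smooth with constant supports, and all $L_I$ and $M_I$ have constant dimensions. The supports of $b_i$ and $c_i$ are disjoint because $D_{ii}=0$. Therefore,
\begin{equation}\label{eqdiag}
\langle\beta_i(x'),\gamma_i(x)\rangle=-|x'_i-x_i|^2\quad\mbox{for all }x,x'\in U.
\end{equation}

\begin{claim}\label{clainj}
Each of the spaces $L_I(x)$ and $M_I(x)$ determines the points $x_i$ with $i\in I$. Both spaces have dimension at least $d|I|/R$.
\end{claim}

\begin{proof}
If $L_I(x')=L_I(x)$, then $\beta_i(x')$ is orthogonal to $\gamma_i(x)$ for $i\in I$, so $x_i'=x_i$ by~\eqref{eqdiag}. Fixing the other points, we get a smooth injection of an open subset of $\R^{d|I|}$ into a Grassmannian of dimension at most $R\dim L_I$. The argument for $M_I$ is symmetric.
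\end{proof}

Let $L=L_{\{1,\ldots,n\}}$ and $\ell=\dim L$. The map $x\mapsto L(x)$ is injective, so by the constant rank theorem its differential is injective at some $x\in U$. We fix this $x$. Let $A,B\subset\R^n$ be the spans of the coordinate functions of $i\mapsto\beta_i$ and $i\mapsto\gamma_i$, respectively. Both contain $1$, and we have $\dim A|_I=\dim L_I$ and $\dim B|_I=\dim M_I$.

\begin{claim}\label{clacount}
We have $dn+\dim AB\le\ell(R-\ell)$.
\end{claim}

\begin{proof}
The tangent space of the Grassmannian at $L$ is the dual of $L\otimes L^\perp$. The differential sends a direction $\dot x$ to the functional whose value on $\beta_i\otimes\gamma$ is $\langle\dot\beta_i,\gamma\rangle$. Differentiating~\eqref{eqdiag} at $x'=x$ shows that this functional vanishes on every $\beta_i\otimes\gamma_i$. So these tensors are annihilated by a space of functionals of dimension $dn$. Their span has dimension $\dim AB$, because they are the rows of a matrix whose columns span $AB$.
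\end{proof}

Since $\dim AB\ge\dim A=\ell$, Claim~\ref{clacount} gives $dn\le\ell(R-1-\ell)\le(R-1)^2/4$. This is the first assertion of Theorem~\ref{thrlower}.

For the second assertion, we can assume that $R\le3\sqrt{dn}$. Then Claim~\ref{clainj} gives the dimension hypothesis of Proposition~\ref{propprod}. If $i\ne j$, then $D_{ij}>0$, so $b_{ik}c_{jk}>0$ for some $k$. The functions $l\mapsto b_{lk}$ and $l\mapsto c_{lk}$ have zero product, which shows that $A+B$ is separating. Proposition~\ref{propprod} and Claim~\ref{clacount} now give $R^2-4dn\ge4\sqrt n\,(\ln n)^{c_0}$. Dividing by $R+2\sqrt{dn}\le5\sqrt{dn}$, we get
$$r+d+2-2\sqrt{dn}\ge\frac{4(\ln n)^{c_0}}{5\sqrt d}.$$
This proves Theorem~\ref{thrlower} with $c=c_0/2$.

\section{The proof of the upper bound}\label{secupper}

Let $D$ be as in Theorem~\ref{thrupper}, where $n$ is large and $d\le n$. In Claims~\ref{clacut}--\ref{clared}, the implied constants are absolute. We first divide the configuration into small, well separated classes at a negligible cost. The \textit{size} of a set of indices will mean the number of distinct points assigned to its columns.

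\begin{claim}\label{clacut}
Let $x$ be a configuration in $\R^d$ of diameter at most $1/(2\sqrt d)$ and of size $N$, where $3\le N\le n$. There are weights $h\le1$, a label $g$ of length one and a configuration $x'$ in the unit ball, all functions of $x$, such that
$$D(x)\succeq_{10}\left(D(x')+n^{-7}D(g)\right)^h$$
and each level set of $g$ has size at most $39N/40$.
\end{claim}

\begin{proof}
We first find a sphere that cuts the $N$ column points with a gap. Take a smallest closed ball that is centred at one of them and contains at least half of them, and let $s>0$ be its radius. By minimality, there are at least $N^2/4$ ordered pairs $(u,v)$ of column points with $u$ in the ball and $|u-v|\ge s$.

Let $o$ be uniformly distributed in the concentric cube of side $2s$, and put $\gamma=d^{-3/2}/4$. For each of our pairs, we have $|u-o|^2\le4ds^2$. Also, $|v-o|^2-|u-o|^2$ is an affine function of $o$ with a coefficient of absolute value at least $2s/\sqrt d$. So this function lies in $[-4ds^2\gamma,4ds^2\gamma]$ with probability at most $1/2$. Hence we can choose $o$, distinct from all points of the configuration, so that the two squared distances to $o$ differ by a factor greater than $1+\gamma$ for at least $N^2/8$ pairs. We move the origin to $o$. The whole configuration now lies in the unit ball.

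Sort the column points by norm. At most $N^2/10$ ordered pairs involve one of the first or last $\lfloor N/40\rfloor$ points. Among the other points, therefore, two consecutive squared norms differ by a factor of at least $(1+\gamma)^{1/N}$. For large $n$, this factor exceeds $\lambda^4$, where $\lambda=1+n^{-3}$. So there is $\rho>0$ such that every column point has norm at most $\rho/\lambda$ or at least $\sigma=\lambda\rho$, and each case occurs at least $N/40$ times. In particular, $\sigma\le1$. Call a row or column point \textit{inner} if its norm is less than $\rho$, and \textit{outer} otherwise. Let $g$ be the indicator of the inner points.

Replace every inner point $u$ by $\lambda u$, and give it the weight $1/\lambda$. This changes the distance matrix only on the two rectangles where an inner point $u$ meets an outer point $v$. With $\varepsilon=1-1/\lambda$, the decrease there is
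\begin{equation}\label{eqcut}
|u-v|^2-\frac{|\lambda u-v|^2}{\lambda}=\frac\varepsilon\lambda\left(|v|^2-\lambda^2|u|^2\right)+\varepsilon^2|v|^2.
\end{equation}
One of $u,v$ is a column point, so the first summand is nonnegative. It has rank at most two on each rectangle, and thus costs $4$.

Next, suppose that we invert all points on one side of a sphere $|y|^2=\tau$. That is, we replace each such point $y$ by $\tau y/|y|^2$ and multiply its weight by $|y|^2/\tau$. Entries for points on the same side do not change. For points $y,z$ on opposite sides, the entry decreases by the product of the old weights and
$$(\tau-|y|^2)(|z|^2-\tau)/\tau\ge0.$$
So this operation costs $2$. We apply it first to the points inside the sphere $|y|^2=\sigma$, and then to the points outside the unit sphere. Let $x'$ and $h$ be the resulting points and weights.

Every inner point ends with the weight $\rho$, and an outer point $v$ ends with the weight $\min\{1,\max\{\sigma,|v|^2/\sigma\}\}$. The product of these weights depends only on $v$ and is at most $\lambda|v|^2$. Since $\varepsilon^2\ge\lambda n^{-7}$, the second summand in~\eqref{eqcut} exceeds $n^{-7}D(g)^h$ by a nonnegative matrix of rank at most one on each rectangle. The total cost is $4+4+2$.
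\end{proof}

The level sets of a label will be called \textit{classes}.

\begin{claim}\label{claiter}
Let $3\le K\le n$. There are weights $h$, a configuration $x$ in the unit ball and a label $a$ of length $b$, with $2^b=O(n\ln n/K)$, such that every class has size at most $K$ and
$$D\succeq_r\left(D(x)+n^{-7}D(a)\right)^h,\qquad r=O\left(d\sqrt{n/K}\ln^2n\right).$$
\end{claim}

\begin{proof}
We rescale the points of $D$ into the unit ball and start with a constant label. In each of $\lceil40\ln n\rceil$ rounds, we will cut all classes of size greater than $K$ by Claim~\ref{clacut}. No such class survives all the rounds. Each round creates at most $n/K$ additional classes, so we can choose $b$ as in the statement with at most $2^{b-1}$ classes at all times. It suffices to perform one round at cost $O(d2^{b/2}+d\ln n)$. We omit the weights accumulated in earlier rounds.

Apply Lemma~\ref{lemfold} with $\Lambda=n^7$ to give the classes distinct labels of length $b-1$, and then divide the points by $2d$. Up to a positive factor, we obtain $D(x)+\Lambda'D(a)$, where $x$ lies in $[0,1/(2d)]^d$ and $\Lambda'\ge n^5/4$. Apply Claim~\ref{clacut} to every class of size greater than $K$. On the other classes, put $x'=x$, $g=0$ and $h=1$. Let $M=(D(x')+n^{-7}D(g))^h$.

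On the diagonal block of each class, $D(x)-M$ is a sum of ten matrices $uv^\top$ with nonnegative $u,v$. Their entries are at most $1$, so we can scale $u$ and $v$ to have entries in $[0,1]$. Concatenating these vectors over the classes gives a matrix $M'$ with entries at most $10$ and $\rkp M'\le10$. The matrix $D(x)-M-M'$ vanishes where $a_i=a_j$. Its rank is at most $k=2d+16$, and its entries are at most $15$ in absolute value. By Lemma~\ref{lemabsorb}(b),
$$D(x)+45k^2D(a)\succeq M\quad\mbox{at cost }O(d2^{b/2}).$$
Also, $(\Lambda'-45k^2)D(a)\succeq_{4b}n^{-7}D(a)^h$, because the difference is the entrywise product of $D(a)$ and a nonnegative matrix of rank at most two. Adding the two relations, we arrive at $(D(x')+n^{-7}D(a,g))^h$. The label $(a,g)$ has length $b$, and the round is complete.
\end{proof}

One more application of Lemma~\ref{lemfold} gives the reduction that we need. Note that the sizes of the classes add up to at most $n$.

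\begin{claim}\label{clared}
Let $a'$ be a label of length $b'$ that is constant on the classes of Claim~\ref{claiter}, and let $\Lambda\ge2$. There is a configuration $x$ in $[0,1]^d$, in which no class has a larger size than before, such that
$$\rkp D\le\rkp\left(D(x)+\Lambda D(a')\right)+O\left(d\sqrt{n/K}\ln^2n+db'+d\ln\Lambda\right).$$
\end{claim}

This is enough for large $d$. As in~\cite{KSZ}, we let the diagonal blocks share their rank-one terms and pay separately for each off-diagonal strip.

\begin{claim}\label{clalarge}
If $\delta=(d\ln^8n/n)^{1/6}\le1$, then $\rkp D\le(2+O(\delta+1/d))\sqrt{dn}$, with an absolute implied constant.
\end{claim}

\begin{proof}
Take $K=\lceil\delta\sqrt{dn}\,\rceil$ and $m=\lceil\sqrt{n/d}\,\rceil$. Distribute the classes greedily among $m$ groups, each of total size at most $n/m+K$. Let $\nu$ be the number of the group of an index, and let $a'$ be its binary expansion. Apply Claim~\ref{clared} with $\Lambda=3d(d+1)$. The error term there is $O(\delta\sqrt{dn})$.

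List the column points of group $\nu$ as $y_{\nu,e}$, where $e\le n/m+K$, padding the lists with arbitrary points of $[0,1]^d$. Then $x_j=y_{\nu(j),e(j)}$ for some $e(j)$. The matrix $M_{ij}=|x_i-y_{\nu(i),e(j)}|^2$ has at most $n/m+K$ distinct columns. The difference $D(x)-M$ vanishes where $\nu(i)=\nu(j)$, and its entries are at most $d$ in absolute value. On the rows of one group it is affine in $x_i$, so it has rank at most $d+1$ there. Lemma~\ref{lemabsorb}(a) gives $\rkp(D(x)+\Lambda D(a'))\le n/m+K+(d+4)m$, and the claim follows.
\end{proof}

From now on $d$ is fixed, and the implied constants may depend on it. To get the sharp constant, we will store about $dn$ numbers in a square table and pay one rank-one term for each of its rows and columns. The difficulty is that $D$ is quadratic in the coordinates, so each of them has to be read twice. The second reading will go through a parity check, as in batch codes~\cite{IKOS}. Lemma~\ref{lemams} lets us read many cells at once without interference.

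Put $K=t=\lceil n^{1/200}\rceil$. Combine the classes into groups of total size at most $t^2$, all but one of which have total size greater than $t^2-t$. Combine the groups into $N\le n/(t^3-t^2)+2$ \textit{bundles} of $t$ groups, adding empty groups if necessary. Every index now has a bundle number $\mu$ and a position $\tau\in\{1,\ldots,t\}$ of its group in the bundle. Let
$$\Omega=\{0,\ldots,t\}\times\{1,\ldots,t^2\}\times\{1,\ldots,d\},\qquad T=|\Omega|=O(n^{0.015}).$$
We have $NT\le dn(1+O(1/t))$. Apply Lemma~\ref{lemams} with $k=\lfloor(\log_2n)/12\rfloor$, so that $T\le2^{k/5}$, $2^{-k/10}=O(1/t)$ and $32^k\le n^{5/12}$. We get an $m\times m$ table with
$$m=\sqrt{dn}+O(n^{0.495})$$
and a $T$-packing of it with one set $\{(p_{\mu\omega},q_{\mu\omega}):\omega\in\Omega\}$ for each bundle $\mu$.

Let $a'$ be the concatenation of $2T+1$ labels, namely the binary expansions of $\tau$ and of all $p_{\mu\omega}$, $q_{\mu\omega}$ with $\omega\in\Omega$. Its length is $O(T\ln n)$. Let $\Lambda=n^{CT}$ with a large constant $C$, and take $x$ from Claim~\ref{clared}. The error term there is $O(n^{0.498})$.

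List the column points of the group $(\mu,\tau)$ as $y_{\mu,\tau,e}\in[0,1]^d$, where $e\le t^2$, padding as before. Thus $x_j=y_{\mu(j),\tau(j),e(j)}$. Define the parity checks
$$y_{\mu,0,e}=-y_{\mu,1,e}-\ldots-y_{\mu,t,e}.$$
For $\omega=(\sigma,e,l)\in\Omega$, let $z_{\mu\omega}$ be the $l$th coordinate of $y_{\mu,\sigma,e}$, so $|z_{\mu\omega}|\le t$. The matrix $M_{ij}=|x_i-y_{\mu(i),\tau(i),e(j)}|^2$ has at most $t^2$ distinct columns, so $\rkp M\le t^2$.

\begin{claim}\label{claparity}
There are numbers $\varphi_\omega(i),\psi_\omega(j)\in[0,3]$ such that $D(x)-M-F$ vanishes where $\tau(i)=\tau(j)$, with
$$F_{ij}=\sum_{\omega\in\Omega}\left(z_{\mu(i)\omega}-z_{\mu(j)\omega}\right)\varphi_\omega(i)\psi_\omega(j).$$
\end{claim}

\begin{proof}
For $\omega=(\sigma,e,l)$, put
$$\varphi_\omega(i)=\begin{cases}2x_{il}-z_{\mu(i)\omega}+1,&\sigma=\tau(i),\\1,&\sigma\ne\tau(i),\end{cases}$$
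$$\psi_\omega(j)=\begin{cases}1,&e=e(j),\ \sigma=\tau(j),\\x_{jl}+1,&e=e(j),\ \sigma\ne\tau(j),\\0,&e\ne e(j).\end{cases}$$
Suppose that $\tau(i)=\tau(j)=\tau$, and write $y=y_{\mu(i),\tau,e(j)}$. The terms of $F_{ij}$ with $\sigma=\tau$ add up to $\sum_l(y_l-x_{jl})(2x_{il}-y_l+1)$. By the parity checks, the other terms add up to $-\sum_l(y_l-x_{jl})(x_{jl}+1)$. Therefore,
\[F_{ij}=\sum_l(y_l-x_{jl})(2x_{il}-y_l-x_{jl})=|x_i-x_j|^2-|x_i-y|^2.\qedhere\]
\end{proof}

\begin{claim}\label{clatable}
We have $F=H+H'+\sum_\omega(E_\omega+E'_\omega)$, where $H$ and $H'$ are nonnegative and have nonnegative rank at most $m$. The matrices $E_\omega$, $E'_\omega$ have rank at most $2T+1$ and entries of absolute value at most $n^{O(T)}$. Moreover, $E_\omega$ vanishes where $q_{\mu(i)\omega}=q_{\mu(j)\omega}$, and $E'_\omega$ vanishes where $p_{\mu(i)\omega}=p_{\mu(j)\omega}$.
\end{claim}

\begin{proof}
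Fill the table by setting $X(p_{\mu\omega},q_{\mu\omega})=z_{\mu\omega}$ and $X=0$ elsewhere. For $p,q\in\{1,\ldots,m\}$, define
$$f_i(q)=\sum_\omega\varphi_\omega(i)X(p_{\mu(i)\omega},q),\qquad g_j(p)=\sum_\omega\psi_\omega(j)X(p,q_{\mu(j)\omega}).$$
The packing property gives
$$f_i(q_{\mu(i)\omega})=\varphi_\omega(i)z_{\mu(i)\omega},\qquad g_j(p_{\mu(j)\omega})=\psi_\omega(j)z_{\mu(j)\omega}.$$
Changing the order of summation shows that $\sum_\omega\psi_\omega(j)f_i(q_{\mu(j)\omega})$ is equal to $\sum_\omega\varphi_\omega(i)g_j(p_{\mu(i)\omega})$. Consequently,
\begin{equation}\label{eqF}
\begin{split}
F_{ij}={}&\sum_\omega\psi_\omega(j)\left(f_i(q_{\mu(i)\omega})-f_i(q_{\mu(j)\omega})\right)\\
&+\sum_\omega\varphi_\omega(i)\left(g_j(p_{\mu(i)\omega})-g_j(p_{\mu(j)\omega})\right).
\end{split}
\end{equation}

Take the Lagrange polynomial of $f_i$ at the $T$ points $q_{\mu(i)\omega}$, and add a large multiple of $\prod_\omega(q-q_{\mu(i)\omega})^2$. We get a polynomial $P_i$ of degree at most $2T$ with $P_i\ge f_i$ on $\{1,\ldots,m\}$ and with equality at those $T$ points. Since $|f_i|\le3tT$ and the nodes are distinct integers, we can take $|P_i|\le n^{O(T)}$ on $\{1,\ldots,m\}$. Similarly, there is a polynomial $Q_j$ with the same bounds such that $Q_j\le g_j$ on $\{1,\ldots,m\}$, with equality at the points $p_{\mu(j)\omega}$. Put
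\begin{align*}
H_{ij}&=\sum_\omega\psi_\omega(j)\,(P_i-f_i)(q_{\mu(j)\omega}),\\
H'_{ij}&=\sum_\omega\varphi_\omega(i)\,(g_j-Q_j)(p_{\mu(i)\omega}),\\
(E_\omega)_{ij}&=\psi_\omega(j)\left(P_i(q_{\mu(i)\omega})-P_i(q_{\mu(j)\omega})\right),\\
(E'_\omega)_{ij}&=\varphi_\omega(i)\left(Q_j(p_{\mu(i)\omega})-Q_j(p_{\mu(j)\omega})\right).
\end{align*}
The required decomposition follows from~\eqref{eqF}. Every column of $H$ is a nonnegative combination of the $m$ nonnegative vectors $i\mapsto(P_i-f_i)(q)$, so $\rkp H\le m$. Every row of $E_\omega$ is a linear combination of the vectors $j\mapsto\psi_\omega(j)q_{\mu(j)\omega}^s$ with $0\le s\le2T$. The matrices $H'$ and $E'_\omega$ are treated symmetrically.
\end{proof}

We can now finish the proof. With $E_0=D(x)-M-F$, we have
$$D(x)=M+H+H'+E_0+\sum_\omega(E_\omega+E'_\omega).$$
Each of the $2T+1$ matrices $E_0$, $E_\omega$, $E'_\omega$ has rank $O(T)$ and entries bounded by $n^{O(T)}$, with constants independent of $C$. By Claims~\ref{claparity} and~\ref{clatable}, each of them vanishes where the row and the column agree in the corresponding one of the $2T+1$ labels forming $a'$. These labels have length at most $\log_2m+1$. We apply Lemma~\ref{lemabsorb}(b) to each matrix with its own label. If $C$ is large enough, then $\Lambda D(a')$ supplies the required multiples, and the surplus costs $O(T\ln n)$. Hence
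$$\rkp\left(D(x)+\Lambda D(a')\right)\le t^2+2m+O(T^2\sqrt m)=2\sqrt{dn}+O(n^{0.495}).$$
Together with Claim~\ref{clared}, this proves Theorem~\ref{thrupper}(a). Part (b) follows from (a) along sequences with bounded $d$, and from Claim~\ref{clalarge} along sequences with $d\to\infty$. Every sequence has a subsequence of one of these types, so the proof is complete.

We have not tried to optimize the exponents $c$ and $0.498$, and our arguments do not decide whether the difference $\rkp D(x)-2\sqrt{dn}$ grows as a power of $n$ for generic $x$. They also leave open the asymptotics of $\rkp D(x)$ when $d$ is between the orders $n/\ln^8n$ and $n$.

\end{document}
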